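\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The sharp range of ``Unity is not strength'']{Competition in heterogeneous media: the sharp range of validity of ``Unity is not strength''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two strongly competing Lotka--Volterra species that differ only in their diffusion rates, $1$ and $d>1$. In homogeneous media, the faster one invades. Girardin and Nadin obtained a periodic version of this result for a constant carrying capacity $K$, and conjectured that $K$ need not be constant. We show that the answer depends on the contrast $M=\sup K/\inf K$ and we find the exact threshold: it is the root $M^\star(d)>9$ of $4d(M-3)^3=27(d+1)^2(M-1)$. Below the threshold, in any dimension and any habitat, periodic or not, the slower species never advances more than a bounded distance, provided the competition exceeds a level depending only on $d$ and $M$. Above it, in every dimension $N\geq2$, there are periodic habitats in which the slower species invades. In particular, the principle holds for all $d>1$ if and only if $M\leq9$. We also disprove the conjecture in its original one-dimensional setting, with a habitat in which the slower species invades however strong the competition is.
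\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a homogeneous medium, two competitors that are identical except for their motility are classically described by:
\[
\begin{cases}
\partial_tu-\partial_{xx}u=u(1-u)-kuv & \text{in }(0,+\infty)\times\R,\\
\partial_tv-d\partial_{xx}v=v(1-v)-kuv & \text{in }(0,+\infty)\times\R,
\end{cases}
\]
with $d>1$. When $k>1$ the system is bistable, and the sign of the speed of its traveling wave tells which species gains ground. Girardin and Nadin \cite{GN15} found that for large $k$ it is the faster one, a result they named ``Unity is not strength''. Kenne \cite{Kenne} has recently extended it to every $k>1$ (see also Ma--Xiao--Zhou \cite{MXZ}).

Can an uneven distribution of resources give the victory back to the slower species?

When $k=1$, it does. Dockery, Hutson, Mischaikow and Pernarowski \cite{Dockery} studied the system:
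\[
\begin{cases}
\partial_tu-\Delta u=u(K(x)-u)-uv,\\
\partial_tv-d\Delta v=v(K(x)-v)-uv,
\end{cases}
\]
in a bounded domain with Neumann conditions. They proved that $u$ excludes $v$ whenever the positive carrying capacity $K$ is not constant. The reason is that diffusion carries individuals out of the rich areas. This cost is paid for every $k$, and it has to be weighed against the advantage that motility gives at the interface between two territories.

The case of large $k$ was taken up, in one-dimensional periodic media, in the series \cite{G17,GN18,GZ} (see also Du--Li--Wu \cite{DLW}). For identical logistic growth laws, it is proved in \cite{GN18} that the limit as $k\to+\infty$ of the speed of the pulsating front either vanishes or favors the faster species. That result requires a constant carrying capacity, which removes the above cost altogether. Its authors conjecture that it survives without this assumption \cite[Subsection 1.4]{GN18}, and they single out non-periodic media as an open problem. Girardin's review \cite{G19} asks whether the slower species can win in a periodic habitat, and what happens in higher dimensions.

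Heterogeneities can pin bistable fronts \cite{DHZ,Zlatos}. In a general habitat, the principle can therefore only assert that the faster species is never driven back. We determine, in terms of the ratio $\sup K/\inf K$ alone, when this is guaranteed. No periodicity is assumed, the dimension is arbitrary and the competition rate is finite. The conjecture turns out to be true up to an explicit threshold, always larger than $9$, and false in general.

As in \cite{DHMP,GN15,GN18}, the relevant unknown is $u-dv$, which solves a scalar equation with a double-well potential in the segregative limit. We do not pass to this limit. Instead, we prove an approximate energy inequality for time-monotone solutions of the system itself, and we compare the two wells by a reflection.

The first section sets the framework and states the results. The second deals with contrasts below the threshold, and the third constructs the habitats in which the slower species invades.

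\section{Preliminaries and main results}

Let $N\geq1$, $d>0$ and $\cL=\dv(A(x)\nabla\,\cdot\,)$. We study in $\R^N$ the problem:
\[
\begin{cases}
\partial_tu=\cL u+\mu(x)u(K(x)-u)-\kappa(x)uv,\\
\partial_tv=d\cL v+\mu(x)v(K(x)-v)-\kappa(x)uv.
\end{cases}\tag{$\mathcal P$}
\]
The theorems concern $d>1$, but the intermediate results hold for any $d>0$ unless otherwise specified.

\subsection{Preliminaries}

\subsubsection{Conventions}
\begin{itemize}
\item We write $x=(x',x_N)$ and $w=w^+-w^-$ with $w^\pm\geq0$. A \emph{slab} is a set $\{|x_N|<R\}$.
\item We write $(u,v)\preceq(\overline u,\overline v)$ if $u\leq\overline u$ and $v\geq\overline v$. Bounded non-negative solutions of $(\mathcal P)$ obey the comparison principle for this order. Monotonicity of a pair always refers to it.
\item The letter $C$ denotes constants that may depend on $N$, $d$ and the coefficients, but never on a solution, a domain or a weight.
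\end{itemize}

\subsubsection{Hypotheses on the coefficients}
\begin{itemize}
\item[$(\mathcal H_1)$] $A$, $\mu$, $K$, $\kappa$ are of class $\mathcal C^2$, and bounded together with their derivatives up to order two.
\item[$(\mathcal H_2)$] $A$ is symmetric and uniformly positive definite, $\inf\mu>0$ and $\inf K>0$.
\item[$(\mathcal H_3)$] The \emph{competition strength} $k=\inf(\kappa/\mu)$ satisfies $k\geq1$.
\end{itemize}
The triple $(A,\mu,K)$ is the \emph{habitat} and $\sup K/\inf K$ is its \emph{contrast}. The problem is \emph{layered} if all the coefficients are independent of $x_N$ and periodic with respect to $x'$. Both $\kappa=k\mu$ and a large constant $\kappa$, as in \cite{GN18}, are allowed.

\subsubsection{Extinction states}
For $D>0$, the constants $\inf K$ and $\sup K$ are a sub-solution and a super-solution of
\[
-D\cL\theta=\mu\theta(K-\theta),
\]
so there is a solution $\theta_D$ between them. If $q>0$ solves $q'=(\inf\mu\theta_D)\,q(1-q)$, then $q(t)\theta_D$ is a sub-solution of the corresponding parabolic equation when $q\leq1$, and a super-solution when $q\geq1$. Hence $\theta_D$ attracts every bounded initial datum with positive infimum, and it is the only bounded entire solution with positive infimum. In particular, it inherits the invariances of the habitat.

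The \emph{extinction states} are $(\theta_1,0)$ and $(0,\theta_d)$. \emph{All the initial data and solutions of $(\mathcal P)$ considered below are continuous and lie between them}:
\[
0\leq u\leq\theta_1,\qquad0\leq v\leq\theta_d.
\]
This range is preserved by the evolution.

\subsubsection{Intrusions and invasions}
\begin{defn}
An \emph{intrusion} in an open set $\Omega$ is a classical solution of $(\mathcal P)$ in $\R\times\Omega$ such that $\partial_tu\geq0\geq\partial_tv$ and $(u,v)\to(0,\theta_d)$ pointwise as $t\to-\infty$.
\end{defn}

In a periodic habitat, a \emph{pulsating front} with direction $\mathbf n$ and speed $c$ is a solution $\varphi(x\cdot\mathbf n-ct,x)$ whose profile $\varphi$ is periodic in its second variable, non-increasing in its first, and connects $(\theta_1,0)$ at $-\infty$ to $(0,\theta_d)$ at $+\infty$. If $c>0$, it is an intrusion in $\R^N$.

\begin{defn}
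The species $u$ \emph{invades at speed at least $c>0$} if there exist $R,\varepsilon>0$ such that every solution whose initial datum is $\varepsilon$-close to $(\theta_1,0)$ in $\{|x_N|\leq R\}$, in the uniform norm, satisfies:
\[
\lim_{t\to+\infty}\ \sup_{|x_N|\leq ct}\big(|u-\theta_1|+v\big)(t,x)=0.
\]
It \emph{invades} if this holds for some $c>0$. Invasion by $v$ is defined in the same way, with $(0,\theta_d)$.
\end{defn}

\subsection{``Unity is not strength'' theorem for heterogeneous media, and its limits}

For $d>1$, let $M^\star(d)$ be the unique root in $(9,+\infty)$ of:
\[
4d\,(M-3)^3=27\,(d+1)^2(M-1).\tag{$\mathfrak F$}
\]
The function $(M-3)^3/(M-1)$ is increasing in $[9,+\infty)$ and equals $27$ at $9$. Thus $M^\star$ is well-defined and increasing, tends to $9$ as $d\to1$, and is equivalent to $\frac32\sqrt{3d}$ as $d\to+\infty$.

\begin{thm}[``Unity is not strength'', heterogeneous case]\label{thm:A}
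Let $d>1$ and $1\leq M<M^\star(d)$. There exists $k^\star$, depending only on $d$ and $M$, such that the following properties hold in every dimension, for every habitat of contrast at most $M$ and every $\kappa\geq k^\star\mu$.
\begin{enumerate}
\item There exist $C,\lambda>0$ such that, for any non-empty set $S\subset\R^N$, any solution whose initial datum equals $(0,\theta_d)$ outside $S$ satisfies:
\[
u(t,x)+|v(t,x)-\theta_d(x)|\leq C\exp\big(-\lambda\operatorname{dist}(x,S)\big)\quad\text{for all }t\geq0,\ x\in\R^N.
\]
\item The only intrusion in $\R^N$ is $(0,\theta_d)$. In particular, in a periodic habitat, no pulsating front has a positive speed, whatever its direction.
\item If the problem is layered, then $v$ invades.
\end{enumerate}
\end{thm}

\begin{thm}[Sharpness of the threshold]\label{thm:B}
Let $d>1$, $N\geq2$ and $M>M^\star(d)$. There exist $L,k_1>0$ and a habitat of contrast at most $M$, where $A$ is the identity and $\mu,K$ are $L$-periodic functions of $x_1$, such that $u$ invades for every $L$-periodic $\kappa(x_1)\geq k_1\mu$.

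If no bound is imposed on the contrast, such a habitat exists with $\mu=1$.
\end{thm}

When $u$ invades, property (1) fails with $S$ a slab. The two theorems thus have the following consequence.

\begin{cor}
Let $N\geq2$ and $M\geq1$. Property (1) holds for every $d>1$ and every habitat of contrast at most $M$, as soon as the competition is strong enough, if and only if $M\leq9$.
\end{cor}

In the last result, the competition need not be strong and the lower bound on the speed does not depend on it.

\begin{thm}[``Unity is strength'' at all competition rates]\label{thm:C}
Let $d>1$, $N=1$ and $\pi<L<\pi\sqrt d$. There exist a smooth $L$-periodic function $\mu\geq1$ and $c>0$ such that, in the habitat $(1,\mu,1/\mu)$, $u$ invades at speed at least $c$ for every $L$-periodic $\kappa\geq\mu$.
\end{thm}

\begin{rem*}
With a constant $\kappa\geq\max\mu$, this is the system of \cite{G17,GN18} with $\alpha=1$ and $f_1=f_2=1-\mu(x)u$. The high-frequency condition of \cite{G17} reads $L<\pi(1+\sqrt d)$ and is satisfied, so pulsating fronts exist for all large $\kappa$ \cite[Theorem 1.3]{G17}. Applying Theorem \ref{thm:C} to a translate of such a front shows that its speed is at least $c$. The speeds therefore favor the slower species and stay away from zero as $\kappa\to+\infty$. This disproves the conjecture of \cite{GN18}.
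\end{rem*}

The proofs proceed as follows.

Every solution starting from $(0,\theta_d)$ in a ball stays below the final state of an intrusion in that ball. Along an intrusion, the energy of the segregated problem cannot increase, up to a relative error of order $k^{-1/3}$ which is uniform over all habitats. Monotonicity in time allows us to localize this inequality with a weight and to keep it for all times.

We then show that leaving $(0,\theta_d)$ costs energy. Folding the range of $u-dv$ at a suitable level leaves the gradient term unchanged and lowers the potential energy, simultaneously for all values of $K$ in $[1,M^\star(d)]$. The two equality cases of this comparison dictate a habitat made of two patches, which proves sharpness.

Theorem \ref{thm:C} relies on a separate construction, in which narrow overcrowded zones keep the faster species scarce everywhere.

\subsection{Further preliminaries}

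\subsubsection{Two symmetries}
Multiplying $u,v,K$ by a positive constant and dividing $\mu,\kappa$ by it changes neither the system, nor the contrast, nor $k$. We may thus assume from now on, except in Subsection \ref{sub:1D}, that
\begin{equation}\label{eq:norm}
1\leq K\leq\overline K
\end{equation}
for some constant $\overline K$. Moreover, the substitution $(u,v,A,d)\mapsto(v,u,dA,1/d)$ \emph{exchanges the species}.

\subsubsection{Barriers}
\begin{lem}\label{lem:barrier}
Let $\Omega$ be a ball or, if the problem is layered, a slab. There is an intrusion in $\Omega$ whose limit $(U,V)$ as $t\to+\infty$ is a stationary solution, equal to $(\theta_1,0)$ on $\partial\Omega$, with $U>0$ and $V<\theta_d$ in $\overline\Omega$. In a slab, the intrusion is periodic with respect to $x'$.

Extend $(U,V)$ by $(\theta_1,0)$ outside $\Omega$. The solution in $\R^N$ starting from this function is non-increasing in time.
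\end{lem}

We call this extension the \emph{barrier} of $\Omega$.

\begin{proof}
Let $s(t)$ be smooth and non-decreasing, equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$. Take the solution in $\Omega$ that equals $(0,\theta_d)$ for $t\leq0$ and has boundary values $(s\theta_1,(1-s)\theta_d)$. By comparison, it lies between the extinction states and is non-decreasing in time. By parabolic estimates, it converges to a stationary solution. The strict inequalities follow from the strong maximum principle.

The solution in $\R^N$ starting from the barrier stays below $(\theta_1,0)$, hence below $(U,V)$ in $\Omega$ by comparison in $\Omega$. Being below its initial datum at all times, it is non-increasing.
\end{proof}

\subsubsection{The segregated energy}
For a number $K>0$, let:
\[
g_K(s)=s(K-s),\qquad G_K(s)=\frac{Ks^2}2-\frac{s^3}3,\qquad H_K(w)=G_K(w^+)+d\,G_K\Big(\frac{w^-}d\Big),
\]
so that $H_K'(w)=g_K(w^+)-g_K(w^-/d)$. The index is dropped when $K=K(x)$. We write $\theta=\theta_d$ and associate with any solution:
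\[
w=u-dv,\qquad z=w+d\theta=u+d(\theta-v)\geq0.
\]
The competition terms cancel in the difference of the two equations:
\begin{equation}\label{eq:z}
\partial_t(u-v)-\cL z=\mu\big(g(u)-g(v)+g(\theta)\big).
\end{equation}
The energy density relative to the state $(0,\theta)$ is:
\[
e[Y]=\tfrac12A\nabla Y\cdot\nabla Y-\mu\big(H(Y-d\theta)-H(-d\theta)+g(\theta)Y\big).
\]
For an intrusion, $(U,V,W,Z)$ denotes the limit of $(u,v,w,z)$ as $t\to+\infty$, and $\hat Z(x)=\|Z\|_{L^2(B_1(x))}$. By monotonicity and parabolic estimates, the limits as $t\to\pm\infty$ hold in $\mathcal C^1_{loc}(\Omega)$.

\subsection{Comparison with earlier work}
\begin{itemize}
\item The result of \cite{GN18} is one-dimensional and periodic, and it assumes that $K$ is constant and that fronts exist. When the limiting speed is zero, it gives no information at finite $k$. Theorem \ref{thm:A} has none of these restrictions. On the other hand, \cite{GN18} allows different growth laws and describes the limiting front, which we do not.
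\item The result of \cite{Kenne} covers every $k>1$, in homogeneous media. In view of \cite{Dockery}, a lower bound on $k$ is to be expected when $K$ varies.
\item A reversal was observed numerically in \cite{HV} for species with different diffusion profiles, and \cite{G19} suggests that lethal areas could produce one. In our examples both species have constant diffusion rates and a positive intrinsic growth rate everywhere.
\item Several tools are borrowed. Controlling the competition term by testing one equation against a derivative of its unknown goes back at least to \cite{GL,GN18}. We also use Picone's inequality as in \cite{BO}, exponential weights as in \cite{Agmon}, the sliding method \cite{BN,BH} and an iteration in the spirit of \cite{Weinberger}. Folding the range of an unknown is a classical variational device. To our knowledge, its use here and the threshold $(\mathfrak F)$ are new.
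\end{itemize}

\section{Below the threshold: the faster species holds its ground}

\subsection{An energy inequality at finite competition rate}

\begin{lem}\label{lem:local}
For any intrusion in $\Omega$ and any $x$ such that $B_1(x)\subset\Omega$,
\[
Z(x)+\sup_{t\in\R}\big(|\nabla u|+|\nabla z|\big)(t,x)\leq C\hat Z(x).
\]
\end{lem}

\begin{proof}
The pair $(u,y)=(u,\theta-v)$ solves the linear system with bounded coefficients:
\[
\partial_tu-\cL u=\big(\mu(K-u)-\kappa v\big)u,\qquad\partial_ty-d\cL y=\mu(K-\theta-v)y+\kappa vu.
\]
Apply the interior $L^p$ estimates \cite[Chapter VII]{Lieberman} and the Sobolev embeddings finitely many times, starting from $p=2$. This bounds $(u,y)$ and its gradient at $(t,x)$ by its norm in $L^2((t-1,t)\times B_1(x))$. Finally, $0\leq u\leq Z$ and $0\leq y\leq Z/d$.
\end{proof}

A \emph{weight} in $\Omega$ is a Lipschitz-continuous function $\rho\geq0$ with compact support, such that $B_1(x)\subset\Omega$ for every $x$ in this support.

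\begin{prop}\label{prop:energy}
Let $C_0=2\overline K(1+1/d)(1+2\overline K)$. For any intrusion and any weight in $\Omega$,
\begin{equation}\label{eq:energy}
\int\rho\,e[Z]\leq\frac{C_0}{k^{1/3}}\int\rho\mu Z^2+C\int|\nabla\rho|\,\hat Z^2.
\end{equation}
For a periodic intrusion in a slab $\{|x_N|<R\}$, the same holds for $\rho=\rho(x_N)$ supported in $\{|x_N|\leq R-1\}$, with $x'$ ranging over one periodicity cell.
\end{prop}

\begin{proof}
Let $n=\min(u,dv)$ and define:
\[
\nu(x)=\sup_tn(t,x),\qquad\sigma(x)=\sup_t(u^2v)(t,x).
\]

\textbf{Step 1: the energy is bounded by the segregation defect.}

We have $u=w^++n$ and $dv=w^-+n$, and $|g'|\leq2\overline K$ in $[0,\overline K]$. Since $\partial_t(u-v)\geq0$, equation \eqref{eq:z} gives:
\[
-\cL z-\mu\big(H'(w)+g(\theta)\big)\leq C_1\mu\nu,\qquad C_1=2\overline K(1+1/d).
\]
Multiplying by $\rho\,\partial_tz\geq0$ and integrating in space,
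\[
\frac{\mathrm d}{\mathrm dt}\int\rho\,e[z]\leq C_1\int\rho\mu\nu\,\partial_tz-\int\partial_tz\,A\nabla z\cdot\nabla\rho.
\]
We integrate over $t\in\R$. Because $\partial_tz\geq0$ and $\int_\R\partial_tz\,\mathrm dt=Z$, Lemma \ref{lem:local} yields:
\begin{equation}\label{eq:s1}
\int\rho\,e[Z]\leq C_1\int\rho\mu\nu Z+C\int|\nabla\rho|\hat Z^2.
\end{equation}

\textbf{Step 2: competition makes the overlap small.}

Multiply the first equation of $(\mathcal P)$ by $\rho\,\partial_tu$ and integrate in the same way. Dropping the non-negative terms in $(\partial_tu)^2$ and $A\nabla U\cdot\nabla U$, we get:
\[
\int\rho\kappa\Big(\int_\R uv\,\partial_tu\,\mathrm dt\Big)\leq\int\rho\mu\,G(U)+C\int|\nabla\rho|\hat Z^2.
\]
Since $v$ is non-increasing in time, $\int_{-\infty}^tuv\,\partial_tu\geq\frac12(u^2v)(t)$ for every $t$. Moreover $G(U)\leq\overline KZ^2/2$ and $\kappa\geq k\mu$. Therefore:
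\begin{equation}\label{eq:s2}
k\int\rho\mu\sigma\leq\overline K\int\rho\mu Z^2+C\int|\nabla\rho|\hat Z^2.
\end{equation}

\textbf{Step 3: the overlap controls the defect.}

We claim that, pointwise and for any $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:s3}
\nu Z\leq\varepsilon Z^2+2\sigma/\varepsilon^2.
\end{equation}
We may assume $\nu>\varepsilon Z$. Then $\nu Z\leq\nu^2/\varepsilon$, so it suffices to prove $\nu^2\leq2\sigma/\varepsilon$. If $Z\leq d/2$, then $v\geq\theta-\frac12\geq\frac12$ at all times, whence $\nu^2\leq\sup_tu^2\leq2\sigma$. If $Z>d/2$, then $\nu>\varepsilon d/2$, and $\nu^3\leq d\sigma$ gives $\nu^2\leq2\sigma/\varepsilon$.

Combining \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} with $\varepsilon=k^{-1/3}$ proves \eqref{eq:energy}. In the periodic case the computation is identical, since the lateral boundary terms cancel.
\end{proof}

\subsection{Comparison of the two wells}

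We first bound the energy from below when $u$ is absent.

\begin{lem}\label{lem:picone}
If $Y\in H^1_{loc}\cap L^\infty_{loc}$ and $Y\leq d\theta$, then:
\[
e[Y]\geq\frac\mu{6d}Y^2+\frac12\dv\Big(\frac{Y^2}\theta A\nabla\theta\Big).
\]
\end{lem}

\begin{proof}
Here $H(Y-d\theta)=dG(\theta-Y/d)$, so that:
\[
e[Y]=\tfrac12A\nabla Y\cdot\nabla Y-\frac\mu{2d}(K-2\theta)Y^2-\frac\mu{3d^2}Y^3.
\]
Picone's inequality and the equation of $\theta$ give:
\[
A\nabla Y\cdot\nabla Y\geq A\nabla\theta\cdot\nabla\Big(\frac{Y^2}\theta\Big)=\dv\Big(\frac{Y^2}\theta A\nabla\theta\Big)+\frac\mu d(K-\theta)Y^2.
\]
It remains to note that $\frac\theta{2d}-\frac Y{3d^2}\geq\frac\theta{6d}\geq\frac1{6d}$.
\end{proof}

The general case reduces to this one by a reflection. For $d>1$, write $M^\star=M^\star(d)$ and let:
\[
w_\star=-\tfrac34(d-1),\qquad\mathsf r(w)=2w_\star-w,\qquad s_\star=\frac{d\,(M^\star-3)}{d+1}>3.
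\]

\begin{lem}\label{lem:reflection}
Let $d>1$, $w>w_\star$ and $1\leq K\leq M^\star$. Then
\[
\Delta_K(w):=H_K(\mathsf r(w))-H_K(w)\geq0,
\]
with equality if and only if $(K,w)=(1,\frac32)$ or $(K,w)=(M^\star,\frac32+s_\star)$.
\end{lem}

\begin{proof}
If $w_\star<w<0$, let $y=-w/d$ and $\overline y=-\mathsf r(w)/d$. Then $0<y<\overline y$ and $y+\overline y<\frac32$, whence:
\[
\Delta_K(w)=d\big(G_K(\overline y)-G_K(y)\big)\geq d(\overline y^2-y^2)\Big(\frac K2-\frac{y+\overline y}3\Big)>0.
\]

If $w\geq0$, write $w=\frac32+s$ with $s\geq-\frac32$. Then $\mathsf r(w)=-d(\frac32+\frac sd)$. From the expansion
\[
G_K(\tfrac32+s)=\tfrac98(K-1)+g_K(\tfrac32)s+\tfrac{K-3}2s^2-\tfrac13s^3,
\]
we obtain $\Delta_K(w)=dG_K(\frac32+\frac sd)-G_K(\frac32+s)=\frac{d-1}dP_K(s)$, where:
\[
P_K(s)=\frac{9d}8(K-1)-\frac{K-3}2s^2+\frac{d+1}{3d}s^3.
\]
Formula $(\mathfrak F)$ says precisely that $\frac{9d}8(M^\star-1)=\frac{d+1}{6d}s_\star^3$. Therefore:
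\[
P_1(s)=s^2\Big(1+\frac{d+1}{3d}s\Big),\qquad P_{M^\star}(s)=\frac{d+1}{3d}(s-s_\star)^2\Big(s+\frac{s_\star}2\Big).
\]
In both expressions the last factor is positive for $s\geq-\frac32$. Since $P_K(s)$ is affine in $K$ and $s_\star\neq0$, the result follows.
\end{proof}

We define the \emph{folding} $\tilde w=\min(w,\mathsf r(w))$. This map is $1$-Lipschitz, takes its values in $(-\infty,w_\star]$ and is the identity there.

Until the end of Subsection \ref{sub:loc}, we fix $d>1$ and $1\leq M<M^\star$, and we consider a habitat of contrast at most $M$. By scaling, we assume:
\[
1<\underline K:=\sqrt{M^\star/M}\leq K\leq\overline K:=\sqrt{M^\star M}<M^\star.
\]

\begin{prop}\label{prop:coercive}
There exists $\gamma>0$, depending only on $d$ and $M$, such that for any intrusion and any weight,
\[
\int\rho\,e[Z]\geq\gamma\int\rho\mu Z^2-C\int|\nabla\rho|Z^2.
\]
\end{prop}

\begin{proof}
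Let $Y=\tilde W+d\theta\leq d\theta$. Almost everywhere $\nabla\tilde W=\pm\nabla W$. Using this and $\mu g(\theta)=-d\cL\theta$, we find:
\[
e[Z]=e[Y]+\mu\big(H(\tilde W)-H(W)\big)+d\dv\big((Z-Y)A\nabla\theta\big).
\]
Note that $d\theta+w_\star\geq1$. In particular the folding fixes $-d\theta$, so that $|Y|\leq Z$. Moreover:
\[
0\leq Z-Y=2(Z-d\theta-w_\star)^+\leq2(Z-1)^+\leq Z^2.
\]
Applying Lemma \ref{lem:picone} and integrating the divergence terms by parts,
\[
\int\rho\,e[Z]\geq\int\rho\mu\,Q-C\int|\nabla\rho|Z^2,\qquad Q=H_K(\tilde W)-H_K(W)+\frac{(\tilde W+d\theta)^2}{6d}.
\]

Where $W\leq w_\star$, we have $Q=Z^2/(6d)$. Elsewhere, $(W,K,\theta)$ lies in the compact set $[w_\star,\overline K]\times[\underline K,\overline K]^2$, on which $Q$ is a continuous function of these three variables. This function is positive: by Lemma \ref{lem:reflection} if $W>w_\star$, and because $d\theta+w_\star\geq1$ if $W=w_\star$. Since $Z\leq(1+d)\overline K$, we conclude that $Q\geq\gamma Z^2$, with $\gamma$ depending only on $d$ and $M$.
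\end{proof}

\subsection{Localization of intrusions}\label{sub:loc}

We can now define:
\[
k^\star=\max\big\{(2C_0/\gamma)^3,\ 3\overline K\big\}.
\]

\begin{prop}\label{prop:loc}
If $k\geq k^\star$, there exist $C,\lambda>0$ such that every intrusion in a ball $B_R(x_0)$ satisfies $Z(x_0)\leq C\exp(-\lambda R)$.
\end{prop}

\begin{proof}
Since $Z$ is bounded, we may assume $R>3$. Propositions \ref{prop:energy} and \ref{prop:coercive} and Lemma \ref{lem:local} give, for any weight:
\[
\int\rho Z^2\leq C\int|\nabla\rho|\hat Z^2.
\]
For $\tau\in(0,1]$, let:
\[
\rho(x)=\big(\exp(-\tau|x-x_0|)-\exp(-\tau(R-2))\big)^+,\qquad I=\int_{B_{R-1}(x_0)}\exp(-\tau|x-x_0|)Z^2.
\]
The left-hand side is at least $I-CR^N\exp(-\tau R)$. By Fubini's theorem, the right-hand side is at most $C\tau I$, with $C$ independent of $\tau$. Fixing $\tau$ small enough, we get $I\leq CR^N\exp(-\tau R)$. By Lemma \ref{lem:local}, $Z(x_0)^2\leq CI$, and we can take $\lambda=\tau/3$.
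\end{proof}

\subsection{Absence of pinning along layers}

Here $d>0$ is arbitrary again and only \eqref{eq:norm} is assumed.

\begin{prop}\label{prop:sliding}
Assume that the problem is layered and that $k>2\overline K$. If the barrier of some slab satisfies $Z\leq d/2$ on a hyperplane $\{x_N=y_0\}$ contained in the slab, then $v$ invades.
\end{prop}

\begin{proof}
Let $\Phi_0=(U,V)$ be this barrier and $\Phi_s(x)=\Phi_0(x',x_N-s)$. The solution $\Phi(t,x)$ starting from $\Phi_0$ is non-increasing in time. It converges, locally uniformly in $x_N$ and uniformly in $x'$, to a stationary solution $(U_\infty,V_\infty)\preceq\Phi_0$, periodic in $x'$.

\textbf{Step 1: the limit is $(0,\theta_d)$.}

On $\{x_N=y_0\}$ we have $V\geq\theta-\frac12\geq\frac12$. By the strong maximum principle, $V_\infty>0$, and then $U_\infty<\theta_1$.

The set of $s\in\R$ such that $(U_\infty,V_\infty)\preceq\Phi_s$ is closed and contains $0$. For $s$ in this set, both scalar inequalities are strict on the boundary of the shifted slab. By the strong maximum principle applied to each component, they are strict in its closure, which is compact modulo periodicity. Outside the shifted slab, $\Phi_s=(\theta_1,0)$. The set is therefore open, hence equal to $\R$.

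It follows that $V_\infty\geq\frac12$ everywhere. Then $-\cL U_\infty\leq\mu(\overline K-k/2)U_\infty$, which forces the bounded function $U_\infty$ to vanish. Consequently $V_\infty=\theta_d$.

\textbf{Step 2: the speed is positive.}

Since $U>0$ and $V<\theta_d$ in the closed slab, there exists $T>0$ such that $\Phi(T,\cdot)\preceq\Phi_s$ for all $|s|\leq1$. By induction on $n$,
\[
\Phi(nT+t,x)\preceq\Phi(t,x',x_N-s)\quad\text{for }t\geq0,\ |s|\leq n.
\]
Let $0<c<1/T$. For large $t$ and $|x_N|\leq ct$, the choice $n=\lceil ct\rceil$, $s=x_N$ gives $\Phi(t,x)\preceq\Phi(t-nT,x',0)$. The right-hand side tends to $(0,\theta_d)$ as $t\to+\infty$. Finally, any datum close enough to $(0,\theta_d)$ in the slab lies below $\Phi_0$.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{thm:A}}

For (1), let $R=\operatorname{dist}(x_0,S)$, which we may assume positive. The initial datum lies below the barrier of $B_R(x_0)$. By Lemma \ref{lem:barrier}, so does the solution at all times. Hence $z(t,x_0)\leq Z(x_0)$, and Proposition \ref{prop:loc} applies.

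For (2), apply Proposition \ref{prop:loc} at each point and let $R\to+\infty$.

For (3), apply Proposition \ref{prop:loc} in the balls $B_R((x',0))$ to the intrusion defining the barrier of $\{|x_N|<R\}$. For large $R$, this gives $Z\leq d/2$ on $\{x_N=0\}$, and Proposition \ref{prop:sliding} applies. \qed

\section{Above the threshold: invasion of the slower species}

\subsection{Direction of the invasion depending on the energy}

In this subsection and the next, $N\geq2$, $A$ is $a$ times the identity for some constant $a>0$, and $\mu,K,\kappa$ are $L$-periodic functions of $x_1$. On the space $H^1_{per}$ of $L$-periodic functions, we define:
\[
\cE(w)=\int_0^L\Big(\frac a2(w')^2-\mu H(w)\Big).
\]
This functional does not involve $\kappa$. It is coercive and has global minimizers.

\begin{prop}\label{prop:criterion}
If all the global minimizers of $\cE$ are negative, then $v$ invades for $k$ large enough. If they are all positive, then $u$ invades for $k$ large enough.
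\end{prop}

\begin{proof}
Exchanging the species turns $w$ into $-w/d$ and divides the energy by $d$. It is thus enough to prove the first statement. A negative minimizer solves the Euler--Lagrange equation, so the only minimizer is $-d\theta$. An integration by parts shows that $\int_0^Le[Y]=\cE(Y-d\theta)-\cE(-d\theta)$ for $Y\in H^1_{per}$.

We claim that there exists $\gamma>0$ such that:
\begin{equation}\label{eq:cell}
\int_0^Le[Y]\geq\gamma\int_0^L\mu Y^2\quad\text{for all }Y\in H^1_{per}\text{ with }0\leq Y\leq(1+d)\overline K.
\end{equation}
Otherwise, there are such functions $Y_n$ with $\int e[Y_n]<\frac1n\int\mu Y_n^2$. Then $(Y_n-d\theta)$ is a minimizing sequence, bounded in $H^1_{per}$, so $Y_n\to0$ uniformly. For large $n$, Lemma \ref{lem:picone} gives $\int e[Y_n]\geq\frac1{6d}\int\mu Y_n^2$, a contradiction.

Let $k\geq\max\{(2C_0/\gamma)^3,3\overline K\}$. Consider the barrier of $\{|x_N|<R\}$ and the weight $\rho=\min\{1,(R-2-|x_N|)^+\}$. By Proposition \ref{prop:energy} and \eqref{eq:cell}, the integral of $Z^2$ over one cell in $x'$ and over $|x_N|<R-3$ is bounded independently of $R$. For large $R$, there is therefore $y_0$ with $|y_0|<R-4$ such that $\hat Z^2\leq C/R$ on $\{x_N=y_0\}$. We conclude with Lemma \ref{lem:local} and Proposition \ref{prop:sliding}.
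\end{proof}

\subsection{Sharpness of the threshold}

From now on, $d>1$. The equality cases of Lemma \ref{lem:reflection} lead us to set:
\[
y_1=\tfrac32+s_\star,\qquad y_2=\tfrac32+\frac{s_\star}d,\qquad\mu_0=\frac{8s_\star}3,\qquad\mu_1=\frac{2s_\star}{y_1y_2}.
\]
Note that $y_1+y_2=M^\star$. The energy of the corresponding two-patch habitat is:
\[
F_M(w_0,w_1)=(w_1-w_0)^2-\mu_0H_1(w_0)-\mu_1H_M(w_1).
\]

\begin{lem}\label{lem:patch}
If $M>M^\star$ is close enough to $M^\star$, all the global minimizers of $F_M$ in $\R^2$ have two positive components.
\end{lem}

\begin{proof}
Let $\mathbf p=(\frac32,y_1)$ and $\mathbf q=(\mathsf r(\frac32),\mathsf r(y_1))=(-\frac32d,-dy_2)$. By Lemma \ref{lem:reflection}, $F_{M^\star}(\mathbf p)=F_{M^\star}(\mathbf q)$.

At $\mathbf q$ we have $w_1-w_0=-s_\star$, $H_1'(w_0)=\frac34$ and $H_{M^\star}'(w_1)=-y_1y_2$. Thus $\mathbf q$ is a critical point of $F_{M^\star}$. In the quadrant $(-\infty,0]^2$, $F_{M^\star}$ is a strictly convex function of $(w_0^2,w_1^2)$, so $\mathbf q$ is its only minimizer there. For any $(w_0,w_1)$, Lemma \ref{lem:reflection} then gives:
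\[
F_{M^\star}(w_0,w_1)\geq F_{M^\star}(\tilde w_0,\tilde w_1)\geq F_{M^\star}(\mathbf q).
\]
Equality requires $(\tilde w_0,\tilde w_1)=\mathbf q$ and $|w_1-w_0|=s_\star$. Among the four preimages of $\mathbf q$, only $\mathbf p$ and $\mathbf q$ meet the second condition. These two points are therefore the global minimizers of $F_{M^\star}$.

Let $h(w)=\partial_KH_K(w)=\frac12(w^+)^2+\frac1{2d}(w^-)^2$, so that:
\[
F_M=F_{M^\star}-(M-M^\star)\mu_1h(w_1).
\]
The affine function $K\mapsto\Delta_K(y_1)$ is positive at $1$ and vanishes at $M^\star$. Its slope is negative, that is, $h(-dy_2)<h(y_1)$. If $M>M^\star$, comparison with $\mathbf p$ shows that any minimizer of $F_M$ satisfies $h(w_1)\geq h(y_1)$, so it lies outside a fixed neighborhood of $\mathbf q$. By coercivity, as $M$ decreases to $M^\star$, these minimizers accumulate only at $\mathbf p$ or $\mathbf q$. They thus converge to $\mathbf p$.
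\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We take $a=1$. By Proposition \ref{prop:criterion}, it suffices to find habitats in which all the minimizers of $\cE$ are positive.

\textbf{Step 1: concentration of the coefficients.}

Consider a sequence of $L$-periodic habitats, with energies $\cE_n$, whose coefficients $\mu$ and $\mu K$ converge weakly as measures on $\R/L\mathbb Z$. Let $\cE_\infty$ be the functional built with the limiting measures. Assume that the minimizers of $\cE_n$ are bounded in $H^1_{per}$ uniformly in $n$.

Any sequence of minimizers $w_n$ then has a subsequence converging to some $w$, uniformly and weakly in $H^1_{per}$. For every $\phi\in H^1_{per}$,
\[
\cE_\infty(w)\leq\liminf\cE_n(w_n)\leq\lim\cE_n(\phi)=\cE_\infty(\phi).
\]
Hence, if all the minimizers of $\cE_\infty$ are positive, so are those of $\cE_n$ for large $n$.

\textbf{Step 2: contrast close to the threshold.}

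Decreasing $M$ if necessary, we may assume that Lemma \ref{lem:patch} applies. Let $L=2$ and let $K$ be smooth with values in $[1,M]$, equal to $1$ near $0$ and to $M$ near $1$. Let $\mu$ run through a sequence of smooth positive functions converging to the sum of a mass $\mu_0$ at $0$ and a mass $\mu_1$ at $1$.

By the maximum principle, the minimizers of $\cE_n$ take values in $[-dM,M]$. Their energy is non-positive, so they are bounded in $H^1_{per}$. The limit is:
\[
\cE_\infty(w)=\frac12\int_0^2(w')^2-\mu_0H_1(w(0))-\mu_1H_M(w(1)).
\]
Its minimizers are the piecewise affine interpolants of those of $F_M$, and they are positive.

\textbf{Step 3: the case $\mu=1$.}

Let $\mu=1$ and let $K$ run through smooth positive functions converging to the unit mass at $0$. The inequality $\|w\|_{L^\infty}^2\leq\varepsilon\|w'\|_{L^2}^2+C_\varepsilon\|w\|_{L^2}^2$ and the cubic term make the energies uniformly coercive. The limit is:
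\[
\cE_\infty(w)=\int_0^L\Big(\frac{(w')^2}2+\frac{(w^+)^3}3+\frac{(w^-)^3}{3d^2}\Big)-h(w(0)).
\]
Define:
\[
m(L)=\min_{\phi\in H^1(0,L/2)}\ \Big\{\int_0^{L/2}\Big((\phi')^2+\frac23|\phi|^3\Big)-\frac{\phi(0)^2}2\Big\}.
\]
By truncation and symmetrization, the minimum of $\cE_\infty$ under the constraint $w(0)\geq0$ is $m(L)$. The change of variables $w(x)=-\phi(x/d)$ shows that its minimum under the constraint $w(0)\leq0$ is $m(L/d)/d$.

The function $m$ is finite and non-decreasing. Testing with $\phi=\varepsilon\exp(-x/2)$, $\varepsilon$ small, bounds it from above by a negative constant. It thus has a finite negative limit at $+\infty$, and $m(L)<m(L/d)/d$ for large $L$. For such an $L$, any minimizer of $\cE_\infty$ satisfies $w(0)>0$. It is non-negative by truncation and solves $w''=w^2$ in $(0,L)$, hence it is positive.
\end{proof}

\subsection{A one-dimensional habitat valid for all competition rates}\label{sub:1D}

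Here the growth law is $u(1-\mu(x)u)$, and $\mu$ is very large near the points of $L\mathbb Z$, which we call \emph{sinks}. The slower species can sustain itself between two sinks whereas the faster one cannot. We must check that enough slow individuals cross each sink.

\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{Step 1: choice of the habitat.}

Fix $p\in(1,2]$ and $\ell$ such that $\pi p<\ell<L$. Define successively the positive constants:
\begin{gather*}
\Lambda=\frac{\pi^2}{\ell^2},\quad a_0=\frac{1-\Lambda p^2}2,\quad\omega_-=\cos\frac L{2\sqrt d},\quad J=2\sqrt d\,\sin\frac L{2\sqrt d},\\
b=\frac J{\omega_-^2},\quad b_1=\frac{db}{\Lambda p(p-1)},\quad B=b_1+(d+1)b,\quad B_1=\frac{4B}{L-\ell},\\
X=B_1L+L^2+1,\quad B_2=X(X+2b),\quad X_1=2L(B_1+L+B_2).
\end{gather*}
Let $\varepsilon=\min\{(L-\ell)/4,\,1/(2B_2)\}$. Let $\chi_0\geq0$ be smooth and even, with integral $1$ and support in $(-\varepsilon,\varepsilon)$, and let $\chi=\sum_{j\in\mathbb Z}\chi_0(\cdot-jL)$. Finally, choose $\beta$ such that
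\[
\beta\geq X_1(X_1+2b),\qquad\beta a_0>\max\{2b,b_1,X_1\},
\]
and set $\mu=1+\beta\chi$ and $\delta=b/\beta$.

\textbf{Step 2: the faster species is scarce.}

Let $\omega$ be the convolution of $\chi_0$ with the $L$-periodic function equal to $\cos((x-L/2)/\sqrt d)$ in $[0,L]$. Then:
\begin{equation}\label{eq:omega}
d\omega''+\omega=J\chi,\qquad\omega_-\leq\omega\leq1.
\end{equation}
It follows that $d(\delta\omega)''+\delta\omega-\mu(\delta\omega)^2\leq\delta\chi(J-b\omega^2)\leq0$. Thus $\delta\omega$ is a positive super-solution, and $\theta=\theta_d\leq\delta$.

\textbf{Step 3: a scalar inequality that does not involve $\kappa$.}

The right-hand side of \eqref{eq:z} equals $u+(\theta-v)-\mu\big(u^2+(\theta-v)(\theta+v)\big)$. Since $0\leq v\leq\theta\leq\delta$, every solution satisfies:
\[
\partial_t(u-v)-\partial_{xx}z\geq f(z,x):=(z-d\delta)^+-\mu(x)z(z+2\delta).
\]
Because $d>1$, we deduce:
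\begin{align}
\partial_tz-\partial_{xx}z&\geq f(z,x)&&\text{for non-decreasing solutions},\label{eq:up}\\
\tfrac1d\partial_tz-\partial_{xx}z&\geq f(z,x)&&\text{for non-increasing solutions}.\label{eq:down}
\end{align}

Let $x_j=(j+\frac12)L$ and $I_j=(x_j-\ell/2,x_j+\ell/2)$. Let $\phi_j=\cos^p(\pi(x-x_j)/\ell)$ in $I_j$ and $\phi_j=0$ elsewhere. In $I_j$ we have $\mu=1$ and, since $p\leq2$,
\[
-\phi_j''\leq\Lambda p^2\phi_j-\Lambda p(p-1).
\]
For $b_1/\beta\leq\alpha\leq a_0$, using $2\delta<a_0$, we obtain in $I_j$:
\begin{equation}\label{eq:sub}
-(\alpha\phi_j)''\leq(1-2a_0)\alpha\phi_j-d\delta<f(\alpha\phi_j,x).
\end{equation}
Similarly, $-(\alpha\phi_j)''<\alpha\phi_j(1-\alpha\phi_j)$ in $I_j$ for all $\alpha\in(0,a_0]$. Increasing $\alpha$ from $0$ to $a_0$, we see that $\alpha\phi_j$ cannot touch $\theta_1$. Thus $\theta_1\geq a_0\phi_j$.

\textbf{Step 4: stationary states of the scalar equation cross the sinks.}

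Let $Y\geq0$ solve $-Y''=f(Y,x)$ in $\R$, with $Y(x_j)\geq a_0$ for some $j$. We claim that:
\begin{equation}\label{eq:cross}
Y\geq B/\beta\ \text{ in }\R,\qquad Y>a_0\phi_i\ \text{ in }\overline{I_i}\ \text{ for all }i\in\mathbb Z.
\end{equation}
By periodicity, assume $j=-1$, so that $x_j=-L/2$. Let $x^\star=L-\varepsilon$ and define in $[-L/2,x^\star]$:
\[
\xi(x)=B_1(x^\star-x)+\int_x^{x^\star}(s-x)\big(1+B_2\chi(s)\big)\,\mathrm ds.
\]
Then $0\leq\xi\leq X_1$ in the whole interval, and $\xi\leq X$ in $[-\varepsilon,\varepsilon]$. Hence:
\[
\xi''=1+B_2\chi\geq(\beta^{-1}+\chi)\,\xi(\xi+2b).
\]
In other words, $y=\xi/\beta$ satisfies $y''\geq\mu y(y+2\delta)$. On the other hand, $Y''\leq\mu Y(Y+2\delta)$, and $Y\geq y$ at both endpoints. Since $s\mapsto s(s+2\delta)$ is increasing in $[0,+\infty)$, the function $Y-y$ has no negative minimum. Consequently:
\[
Y\geq\frac{B_1(x^\star-x)}\beta\geq\frac B\beta\quad\text{in }\Big[-\frac L2,\frac{L+\ell}2\Big].
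\]
In particular $Y>(b_1/\beta)\phi_0$ in $\overline{I_0}$. By \eqref{eq:sub}, $\alpha\phi_0$ cannot touch $Y$ as $\alpha$ increases from $b_1/\beta$ to $a_0$, so $Y>a_0\phi_0$ in $\overline{I_0}$. As $\mu$ is even, the same argument works towards the left, and \eqref{eq:cross} follows by induction.

\textbf{Step 5: spreading for the scalar equation.}

Let $\zeta$ solve $\partial_t\zeta-\partial_{xx}\zeta=f(\zeta,x)$ with $\zeta(0,\cdot)=a_0\phi_0$. The constant $0$ is a solution, the constant $1$ is a super-solution, and \eqref{eq:sub} holds. Therefore $\zeta$ is non-decreasing in time and converges locally uniformly to a stationary solution, which satisfies \eqref{eq:cross}.

There is thus $T>0$ such that $\zeta(T,\cdot)\geq a_0\phi_i$ for $|i|\leq1$. By induction, $\zeta(nT+t,x)\geq\zeta(t,x-iL)$ for $|i|\leq n$. With $c=L/(4T)$, this gives:
\begin{equation}\label{eq:spread}
\liminf_{t\to+\infty}\ \inf_{|x|\leq2ct}\zeta(t,x)\geq B/\beta.
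\end{equation}
Neither $\zeta$ nor $c$ depends on $\kappa$.

\textbf{Step 6: back to the system.}

Apply Lemma \ref{lem:barrier} in $I_0$ with the species exchanged. It provides a non-increasing solution in $I_0$, equal to $(\theta_1,0)$ for $t\leq0$. By \eqref{eq:down}, \eqref{eq:sub} and $\theta_1\geq a_0\phi_0$, this solution satisfies $z\geq a_0\phi_0$ at all times. Let $\Psi$ be its limit, extended by $(0,\theta_d)$ outside $I_0$.

The solution in $\R$ starting from $\Psi$ is non-decreasing, so it satisfies $z\geq\zeta$ by \eqref{eq:up}. Any datum close enough to $(\theta_1,0)$ in $[-L,L]$ lies above $\Psi$. The corresponding solution $(u,v)$ therefore satisfies $z\geq\zeta$ as well.

Let $t_n\to+\infty$ and $|y_n|\leq ct_n$. Up to extraction, the translates of $(u,v)$ by $(t_n,L\lfloor y_n/L\rfloor)$ converge locally uniformly to an entire solution $(u_\infty,v_\infty)$. By \eqref{eq:spread}, $u_\infty\geq B/\beta-d\delta\geq\delta$ everywhere. Hence $\kappa u_\infty\geq\delta+b\chi$, and:
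\[
\partial_tv_\infty-d\partial_{xx}v_\infty\leq(1-\delta-b\chi)v_\infty.
\]
By \eqref{eq:omega} and $b\omega_-\geq J$, the function $\exp(-\delta t)\omega(x)$ is a super-solution of this linear inequality. Since $v_\infty$ is bounded and entire, it vanishes. Then $u_\infty$ is an entire solution of the logistic equation with positive infimum, so $u_\infty=\theta_1$. The sequences being arbitrary, $u$ invades at speed at least $c$.
\end{proof}

\subsection{To conclude: what is left open?}

We have not treated the borderline contrast $M=M^\star(d)$. Our $k^\star$ degenerates as $d\to1$, and the optimal threshold at a fixed competition strength is unknown.

Dimension one also deserves further study. The habitats of Theorem \ref{thm:B} are invaded along their layers, where pinning is impossible, and no such direction exists on the line. Theorems \ref{thm:A} and \ref{thm:C} show that the one-dimensional threshold is finite and at least $M^\star(d)$, but they do not determine it. We do not know whether the slower species can invade at all, for large $k$, when $N=1$ and both $A$ and $\mu$ are constant.

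\end{document}
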